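\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\pOne}{\ensuremath{\mathcal{P}_1}}
\newcommand{\pTwo}{\ensuremath{\mathcal{P}_2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\Round}{\mathsf{Round}}
\newcommand{\Req}{\mathit{Req}}
\newcommand{\Ack}{\mathit{Ack}}
\newcommand{\algo}{\textsf{OnlineCtrl}}
\newcommand{\sinit}{s_{\mathit{init}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Polynomial-Size Controllers for\\ Multi-Dimensional Quantitative Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In multi-dimensional energy and mean-payoff games with a parity condition, winning Moore machines can be exponentially large, and deciding whether one exists is coNP-complete. We show that small controllers exist nonetheless, and that they are easy to build. First, we give a single algorithm that plays every such game without solving it. It uses polynomial time per move and polynomially many bits of memory, and it meets the objectives unless it detects, correctly, that the play has entered a losing state. The dimension, the priorities and the binary weights are all part of the input, and parity may be replaced by a Streett condition. Second, we deduce that whenever a finite-memory winning strategy exists, there is one implemented by a sequential circuit of polynomial size, and this circuit can be computed in polynomial time from the winning region. If player~1 can always force a return to the initial state, synthesis takes polynomial time outright, although deciding the winner remains coNP-complete. Finally, we show that these results cannot be extended in two natural directions: in general games synthesis without the winning region is NP-hard, and polynomial-size controllers do not exist in general when the initial energy is prescribed.
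\end{abstract}

\section{Introduction}

A reactive system and its environment can be modeled as two players who move a token along the edges of a finite graph. A winning strategy of the first player is then a controller for the system. When the system manages several resources, each edge carries a vector of integers. The \emph{energy} objective asks that no resource ever runs out, for some finite initial credit. The \emph{mean-payoff} objective asks that the long-run average of each resource meets a threshold. Functional requirements are added in the form of a \emph{parity} condition.

For synthesis, the object of interest is the strategy itself, since it has to be stored and executed. Chatterjee, Randour and Raskin~\cite{CRR14} studied this question for multi-dimensional objectives with parity. They proved that Moore machines with exponentially many states are sufficient and sometimes necessary. They gave an exponential-time synthesis algorithm, which is optimal for that representation and was taken up in the tool \textsf{Acacia+}~\cite{BBFR13}. In search of simpler strategies they also tried to replace memory by randomness, and showed that this fails in two-player games of dimension two or more.

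The number of states of a Moore machine is only a proxy for the cost of a controller, as Randour stresses in a recent survey~\cite{Ran25}. A binary counter has exponentially many states and is cheap. On the other hand, a machine with exponentially many states usually has no short description. The general constructions known for multi-dimensional games consult exponentially large trees, antichains or solutions of auxiliary games. This leaves open whether winning these games really takes a large controller, and whether a controller is any harder to find than the winner.

\smallskip\noindent\textbf{Our contributions.}
We answer both questions in the negative. Throughout, weights are written in binary, and neither the dimension nor the number of priorities is fixed. We allow Streett conditions, which include conjunctions of parity conditions.
\textbf{($i$) A universal controller.}
We give one algorithm that plays all multi energy Streett games (Theorem~\ref{thm:universal}). It knows only bounds on the size of the game, and sees only the edges that leave the current state. It spends polynomial time per move and keeps polynomially many bits. It wins every play, with an initial credit of polynomially many bits, unless it stops and names a visited state that is indeed losing. For energy games with $n$ states, dimension $k$ and largest weight $W$, the credit is $2^{O(k^3)}(nW)^{O(k^2)}$. This is within the bound $(2nW)^{O(k^3)}$ obtained for unrestricted strategies in~\cite{JLS15}.
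\textbf{($ii$) Polynomial-size synthesis.}
It follows that every game that can be won is won by a sequential circuit of polynomial size, which is computable in polynomial time from the winning region (Theorem~\ref{thm:synthesis}). The same holds for mean-payoff objectives under finite memory. If a threshold needs infinite memory, a circuit of size polynomial in the game and in $\log(1/\varepsilon)$ meets it up to $\varepsilon$. In games where player~1 can always force a return to the initial state, the winning region is not needed. There we compute in polynomial time a controller that wins whenever any strategy does, although deciding whether it wins is coNP-complete.
\textbf{($iii$) Limits.}
In general games, synthesis is polynomial-time Turing equivalent to satisfiability. Moreover, the initial credit must be left to the synthesizer, as it is in~\cite{CRR14}: for a prescribed credit we prove an unconditional exponential lower bound on the size of controllers (Theorem~\ref{thm:limits}).

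\smallskip\noindent\textbf{Related works.}
Multi energy games were studied through vector addition systems in~\cite{BJK10}. With unknown initial credit they are coNP-complete, and they coincide with multi mean-payoff games under finite memory~\cite{CDHR10,VCDHRR15}. With given credit they are 2EXPTIME-complete~\cite{CS14,JLS15}, also with parity~\cite{CJLS17}. Exponential memory remains necessary for multi mean-payoff objectives even if the strategy is randomized~\cite{DM26}.

The work closest to ours in technique is that of Jurdzi\'nski, Lazi\'c and Schmitz~\cite{JLS15}, which builds on the hyperplane separation of Chatterjee and Velner~\cite{CV13} and is continued in~\cite{CJLS17}. From it we take bounding games, the accounting of a play by simple cycles, and the use of a nested sequence of half-spaces. Their strategy keeps counters indexed by the weights of simple cycles, of which there can be exponentially many, and takes its moves from a solved first-cycle game. Our main task is to do without both. The work closest in aim is that of Gelderie~\cite{Gel12}, who obtained polynomial-size strategy machines for Muller and Streett games, without weights. The idea of letting a controller compute during the play also appears there.

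Several other ingredients are classical. Playing against the accumulated vector goes back to Blackwell~\cite{Bla56}, and its boundedness in a one-state setting to the perceptron cycling theorem~\cite{BL70}. We round directions by simultaneous Diophantine approximation~\cite{LLL82}, in the manner of Frank and Tardos~\cite{FT87}. Our potentials are raised as in progress measure algorithms~\cite{Jur00,BCDGR11}, but only along the actual play, as in real-time search~\cite{Kor90}. We never solve a one-dimensional game, so our results do not depend on the recent algorithms for mean-payoff games~\cite{OAI26,SP26}.

\section{Preliminaries}\label{sec:prelim}

The players are \pOne{} and \pTwo. We write $x(i)$ for the $i$-th coordinate of a vector, $x\cdot y$ for the inner product, and $\norm{x}$ for the Euclidean norm. Vectors are compared coordinatewise unless stated otherwise.

\smallskip\noindent\textbf{Game structures.}
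A \emph{game structure} $G=(S_1,S_2,E,k,w)$ consists of a finite directed graph with states $S=S_1\uplus S_2$ and edges $E$, a dimension $k\geq 1$, and weights $w\colon E\to\Z^k$. Every state has an outgoing edge. Parallel edges are allowed, since they can be removed by subdivision. We let $n=|S|$, and $W\geq1$ bounds the absolute values of the entries of the weights. The weight $w(\rho)$ of a finite path $\rho$ is the sum of the weights of its edges. A \emph{play} is an infinite path.

\smallskip\noindent\textbf{Strategies.}
A \emph{strategy} of $\mathcal{P}_i$ maps each finite path ending in $S_i$ to an edge that extends it. A path is \emph{consistent} with the strategy if it follows all these choices. A strategy is \emph{memoryless} if it depends only on the last state, and has \emph{finite memory} if a finite Moore machine computes it. For a memoryless strategy $\tau$ of \pTwo, we obtain $G_\tau$ by deleting the edges of \pTwo{} that $\tau$ does not use.

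\smallskip\noindent\textbf{Objectives.}
We consider the following conditions on a play.
\begin{itemize}
\item \emph{Energy}, for a credit $v_0\in\N^k$: every prefix $\rho$ satisfies $v_0+w(\rho)\geq0$.
\item \emph{Mean-payoff}, for a threshold $\nu\in\Rat^k$: the prefixes $\rho_t$ of length $t$ satisfy $\liminf_t w(\rho_t)/t\geq\nu$ in every coordinate.
\item \emph{Streett}, for pairs $(\Req_i,\Ack_i)_{1\leq i\leq r}$ of sets of states: the set $I$ of states visited infinitely often \emph{satisfies the pairs}, that is, for each $i$ we have $I\cap\Req_i=\emptyset$ or $I\cap\Ack_i\neq\emptyset$.
\end{itemize}
A parity condition (the least priority seen infinitely often is even) is a Streett condition. It has one pair for each odd priority $p$, made of the states of priority $p$ and the states of smaller even priority.

In a \emph{multi energy Streett game} $G$, a strategy of \pOne{} \emph{wins from $s$ with credit $v_0$} if all consistent plays from $s$ satisfy the energy and Streett conditions. The \emph{winning region} $\Win(G)$ is the set of states from which some strategy wins with some credit. The other states are \emph{losing}. A play consistent with a winning strategy never leaves $\Win(G)$. A \emph{multi energy game} is the case $r=0$.

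In a \emph{bounding game}~\cite{JLS15}, a state $s$ is winning if there are a strategy of \pOne{} and a number $b$ such that $\norm{w(\rho)}\leq b$ for all consistent finite paths $\rho$ from $s$. It is losing otherwise.

\smallskip\noindent\textbf{Controllers.}
A \emph{controller} for $G$ consists of a register of bits with an initial content, and two Boolean circuits. The first maps the register and the current state of \pOne{} to an outgoing edge; an illegal output stands for some fixed outgoing edge. The second maps the register and the edge just played, by either player, to the new content of the register. The \emph{size} of a controller is its total number of bits and gates. It thus accounts for the memory, the description and the work per move. A controller defines a finite-memory strategy.

The \emph{synthesis problem} asks, given a multi energy Streett game $G$ and a state $\sinit$, for a credit and a controller that wins from $\sinit$ with this credit. Any output is acceptable if $\sinit$ is losing.

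\smallskip\noindent\textbf{Known results.}
Besides Dickson's lemma, our upper bounds use two published results.

\begin{proposition}[\cite{CDHR10,VCDHRR15}]\label{prop:memoryless}
If $G$ is a multi energy game and $s\notin\Win(G)$, then \pTwo{} has a memoryless strategy $\tau$ such that $s\notin\Win(G_\tau)$. Deciding whether $s\in\Win(G)$ is coNP-complete.
\end{proposition}

\begin{proposition}[{\cite[Proposition 1.39]{LLL82}}]\label{prop:lll}
Given $\alpha\in\Rat^k$ and a rational $0<\varepsilon<1$, one can compute in polynomial time a vector $\lambda\in\Z^k$ and an integer $q$ such that $\norm{\lambda-q\alpha}_\infty\leq\varepsilon$ and $1\leq q\leq 2^{k(k+1)/4}\varepsilon^{-k}$.
\end{proposition}

\section{Playing bounding games without solving them}\label{sec:bounding}

In this section we fix a bounding game with at most $N$ states and dimension $k$, in which $\norm{w(e)}_1\leq L$ for all edges, where $L\geq1$ is an integer. We set
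\[
M=NL,\qquad Q=2^{k^2}(2M)^k,\qquad D=2QM,\qquad \Gamma=4kMQ .
\]
The weight of any simple path or simple cycle has $\ell_1$-norm at most $M$.

The plan is as follows. When the accumulated weight has reached a large value $a$, \pOne{} picks a direction $\lambda$ close to that of $a$, and tries to allow only cycles whose weight $c$ satisfies $\lambda\cdot c\leq0$. Cycles with $\lambda\cdot c<0$ bring the total back. Cycles with $\lambda\cdot c=0$ lie in a space of smaller dimension, and a second copy of the procedure keeps their sum bounded.

There are two difficulties. A cycle that is almost orthogonal to $a$ brings too little progress, so $\lambda$ has to be rounded with care. Also, \pOne{} must enforce $\lambda\cdot c\leq0$ in a way that leaves the second copy able to win, and telling whether it can win is again a multi-dimensional game. We therefore let her learn the right edges by making mistakes. The mistakes are few enough to be paid for by the progress.

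\paragraph{{\bf Rounding a direction.}}
The first lemma says that after rounding, any progress in direction $\lambda$ is substantial progress in direction $a$. Its rate does not depend on $a$.

\begin{lemma}\label{lem:round}
For every non-zero $a\in\Z^k$ one can compute, in time polynomial in $k$, $\log M$ and the encoding length of $a$, a vector $\lambda=\Round(a)\in\Z^k$ with $\norm{\lambda}_\infty\leq Q$ and $\lambda\cdot a>0$, such that for all $c\in\Z^k$ with $\norm{c}_1\leq M$,
\[
\lambda\cdot c<0\quad\Longrightarrow\quad a\cdot c\leq-\frac{\norm{a}}{2kQ}.
\]
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:lll} to $\alpha=a/\norm{a}_\infty$ and $\varepsilon=1/(2M)$. This gives $\lambda$ and $q\leq Q$. Each $\lambda(i)$ is an integer within $1/2$ of $q\alpha(i)\in[-q,q]$. Hence $|\lambda(i)|\leq q$ and $\lambda(i)\alpha(i)\geq0$, and $\lambda(i)=q\alpha(i)$ whenever $|\alpha(i)|=1$. In particular $\lambda\cdot a>0$. If $\lambda\cdot c<0$, then $\lambda\cdot c\leq-1$, so $q\,\alpha\cdot c\leq\lambda\cdot c+\varepsilon\norm{c}_1\leq-1/2$. Thus $a\cdot c\leq-\norm{a}_\infty/(2q)\leq-\norm{a}/(2kQ)$.\qed
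\end{proof}

\paragraph{{\bf Markings and potentials.}}
A \emph{marking} is a map $\mu\colon E\to\{-,0,+\}$. It declares each edge \emph{bad}, \emph{neutral} or \emph{good}. A path is \emph{$\mu$-neutral} if all its edges are. We think of a play as lost at a bad edge and won at a good one, whichever comes first. Formally, a strategy $\sigma$ of \pOne{} is \emph{$\mu$-safe from $s$} if there is a number $b$ such that every $\mu$-neutral path $\rho$ from $s$ consistent with $\sigma$ has the following two properties:
\begin{itemize}
\item $\norm{w(\rho)}\leq b$;
\item no extension $\rho e$ consistent with $\sigma$ has $\mu(e)=-$.
\end{itemize}
Let $\Safe(\mu)$ be the set of states from which a $\mu$-safe strategy exists. If $\mu_0$ is the marking in which all edges are neutral, then $\Safe(\mu_0)$ is the set of winning states of the bounding game.

For a direction $\lambda\in\Z^k$ and a \emph{potential} $h\colon S\to\N$, the \emph{slack} of an edge $e$ from $s$ to $t$ is
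\[
h(s)-h(t)-\lambda\cdot w(e).
\]
The marking $\mu[\lambda,h]$ agrees with $\mu$ on the edges that are not $\mu$-neutral, and marks every $\mu$-neutral edge with the sign of its slack.

\begin{lemma}\label{lem:target}
For every marking $\mu$ and every $\lambda\in\Z^k$ with $\norm{\lambda}_\infty\leq Q$, there is a function $h^*\colon\Safe(\mu)\to\{0,\dots,D\}$ with the following property. If $h$ is a potential with $h\leq h^*$ on $\Safe(\mu)$, and $s\in\Safe(\mu)\setminus\Safe(\mu[\lambda,h])$, then $h(s)<h^*(s)$.
\end{lemma}

The algorithm will never compute $h^*$. It uses the lemma as a guarantee that, whenever a state turns out to be unsafe for $\mu[\lambda,h]$, the potential of that state can be raised without overshooting.

\begin{proof}
For $s\in\Safe(\mu)$, let $g(s)$ be the least integer such that some $\mu$-safe strategy from $s$ ensures $\lambda\cdot w(\rho)\leq g(s)$ for all consistent $\mu$-neutral paths $\rho$ from $s$. It is finite by the definition of safety, and non-negative because of the empty path. Fix such a strategy $\sigma_s$. If $\rho$ is a $\mu$-neutral path from $s$ to $t$ consistent with $\sigma_s$, then the continuation of $\sigma_s$ after $\rho$ is $\mu$-safe from $t$. Therefore
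\begin{equation}\label{eq:residual}
t\in\Safe(\mu)\qquad\text{and}\qquad g(t)\leq g(s)-\lambda\cdot w(\rho).
\end{equation}

We obtain $h^*$ by shrinking the large gaps of $g$. Let $g_0<\dots<g_p$ be the values of $g$. Put $h_0^*=0$ and $h^*_{i+1}=h^*_i+\min(g_{i+1}-g_i,\,QL+1)$, and let $h^*(s)=h^*_i$ if $g(s)=g_i$. Then $h^*\leq(N-1)(QL+1)\leq D$. For $t,u\in\Safe(\mu)$, the differences $g(t)-g(u)$ and $h^*(t)-h^*(u)$ are either equal, or have the same sign and absolute value larger than $QL$. Since $|\lambda\cdot w(e)|\leq QL$, every edge inside $\Safe(\mu)$ has slacks of the same sign under $g$ and under $h^*$.

Now let $h\leq h^*$ on $\Safe(\mu)$, let $s\in\Safe(\mu)$ satisfy $h(s)=h^*(s)$, and write $\mu'=\mu[\lambda,h]$. It suffices to show that $\sigma_s$ is $\mu'$-safe from $s$. Every $\mu'$-neutral path is $\mu$-neutral, so the bound on norms is inherited. To exclude bad edges, we show by induction that every $\mu'$-neutral path $\rho$ from $s$ to some $t$, consistent with $\sigma_s$, satisfies
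\begin{equation}\label{eq:tight}
h(t)=h^*(t)\qquad\text{and}\qquad g(t)=g(s)-\lambda\cdot w(\rho),
\end{equation}
and has no consistent extension by a $\mu'$-bad edge.

The empty path satisfies~\eqref{eq:tight}. Suppose that $\rho$ does, and let $\rho e$ be a consistent extension, where $e$ leads from $t$ to $u$. The edge $e$ is not $\mu$-bad, and if it is $\mu$-good then it is $\mu'$-good. So assume that it is $\mu$-neutral. By~\eqref{eq:residual} applied to $\rho e$, and by~\eqref{eq:tight}, we have $u\in\Safe(\mu)$ and $g(u)\leq g(t)-\lambda\cdot w(e)$. Thus $e$ has non-negative slack under $g$, and hence under $h^*$. Consequently
\[
h(t)-h(u)-\lambda\cdot w(e)\;\geq\;h^*(t)-h^*(u)-\lambda\cdot w(e)\;\geq\;0,
\]
so $e$ is not $\mu'$-bad. If $e$ is $\mu'$-neutral, both inequalities are equalities. Then $h(u)=h^*(u)$ and the slack of $e$ under $g$ is zero, so $\rho e$ satisfies~\eqref{eq:tight}.\qed
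\end{proof}

\paragraph{{\bf The algorithm.}}
Let $B_{k+1}=0$ and $R_{k+1}=1$, and for $j=k,\dots,1$ define
\begin{equation}\label{eq:constants}
Z_j=(ND+1)(B_{j+1}+NM),\qquad R_j=2\Gamma Z_j,\qquad B_j=8\Gamma R_j .
\end{equation}
At level $j$, the number $Z_j$ will bound the effect of mistakes and of deeper levels, $R_j$ is the distance traveled before the direction is changed, and $B_j$ will bound the accumulated weight.

The memory of the algorithm \algo{} holds a simple path $P$ that ends in the current state, a \emph{depth} $d$, and \emph{levels} $1,\dots,d+1$. Level $j$ stores a \emph{balance} $x_j\in\Z^k$ and an \emph{anchor} $a_j\in\Z^k$. The levels $j\leq d$ are \emph{active}. They have $a_j\neq0$, and they also store the direction $\lambda_j=\Round(a_j)$ and a potential $h_j\colon S\to\{0,\dots,D\}$. Level $d+1$ is \emph{idle} and has $a_{d+1}=0$. Initially $P$ is empty, $d=0$ and $x_1=a_1=0$. To \emph{reset below $j$} means to discard all levels deeper than $j$, set $d:=j$, and create a new idle level $j+1$ with $x_{j+1}=a_{j+1}=0$.

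Let $\delta_j(e)$ be the slack of $e$ for $\lambda_j$ and $h_j$, and let $\delta(e)=(\delta_1(e),\dots,\delta_d(e))$. A \emph{round} that starts in state $s$ has four steps.
\begin{enumerate}
\item \textbf{Move.} If $s\in S_1$, play an outgoing edge $e$ for which $\delta(e)$ is lexicographically largest, breaking ties in a fixed way. If $s\in S_2$, let $e$ be the edge played by \pTwo.
\item \textbf{Erase.} Append $e$ to $P$. If this closes a simple cycle, erase the cycle from $P$. Add its weight $c$ to $x_j$ for every $j\leq d+1$ such that $\lambda_1\cdot c=\dots=\lambda_{j-1}\cdot c=0$.
\item \textbf{Learn.} Skip this step unless $\delta(e)$ has a non-zero entry and the first such entry, say $\delta_i(e)$, is negative. Let $j$ be the largest index with $j\leq i$ and $h_j(s)<D$. Increase $h_j(s)$ by one and reset below $j$. If there is no such $j$, \emph{raise an alarm at $s$} and stop.
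\item \textbf{Steer.} Let $j$ be the least level with $\norm{x_j-a_j}\geq R_j$, and skip this step if there is none. Set $a_j:=x_j$. If $a_j\neq0$, set $\lambda_j:=\Round(a_j)$, set $h_j$ to zero everywhere, and reset below $j$. If $a_j=0$, discard the levels deeper than $j$ and make level $j$ idle, so that $d=j-1$.
\end{enumerate}

\begin{lemma}\label{lem:invariants}
The following hold at all times, including within a round.
\begin{enumerate}
\item[(a)] While level $j$ exists, $\lambda_i$ and $h_i$ do not change for $i<j$. The balance $x_j$ is the sum of those weights of cycles, erased since level $j$ was created, that are orthogonal to $\lambda_1,\dots,\lambda_{j-1}$. Level $1$ is never discarded.
\item[(b)] We have $d\leq k$, and $x_{k+1}=0$ if $d=k$.
\item[(c)] Every level satisfies $\norm{x_j-a_j}\leq2R_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any change of a direction or a potential discards the deeper levels, which gives~(a). The anchor $a_j$ of an active level is a former value of $x_j$. It is therefore orthogonal to $\lambda_1,\dots,\lambda_{j-1}$, whereas $\lambda_j\cdot a_j>0$. So the directions are linearly independent. If $d=k$, this forces $x_{k+1}=0$, and level $k+1$ is never activated. This gives~(b). After step~4, every level satisfies $\norm{x_j-a_j}<R_j$. During the next round a balance $x_j$ with $j\leq k$ moves by at most $M\leq R_j$, which gives~(c).\qed
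\end{proof}

\paragraph{{\bf Alarms are correct.}}
The active levels define markings $\mu_j=\mu_{j-1}[\lambda_j,h_j]$ for $1\leq j\leq d$. Explicitly, $\mu_j(e)$ is the sign of the first non-zero number among $\delta_1(e),\dots,\delta_j(e)$, and $\mu_j(e)=0$ if there is none.

\begin{lemma}\label{lem:alarm}
If \algo{} raises an alarm at $s$, then $s$ is losing in the bounding game.
\end{lemma}

\begin{proof}
For an active level $j$, let $h_j^*$ be the function given by Lemma~\ref{lem:target} for $\mu_{j-1}$ and $\lambda_j$. These two do not change until $h_j$ is set to zero or discarded. We maintain the invariant that $h_j\leq h_j^*$ on $\Safe(\mu_{j-1})$ for all active levels. It holds when $h_j$ is set to zero, so only step~3 needs attention.

Suppose that step~3 is not skipped, and consider the markings just before it. We first show that $s\notin\Safe(\mu_i)$. If $s\in S_2$, then \pTwo{} can play the $\mu_i$-bad edge $e$. If $s\in S_1$, then $\delta(e)$ is lexicographically largest among the outgoing edges, so all of them are $\mu_i$-bad.

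Next, let $1\leq j\leq i$ be such that $s\notin\Safe(\mu_j)$. By Lemma~\ref{lem:target} and the invariant,
\begin{equation}\label{eq:dichotomy}
s\notin\Safe(\mu_{j-1})\qquad\text{or}\qquad h_j(s)<h_j^*(s)\leq D .
\end{equation}
If $h_j(s)=D$, the first alternative holds. Going from $j=i$ downwards, we conclude that $s\notin\Safe(\mu_j)$ for the index $j$ selected in step~3. By~\eqref{eq:dichotomy}, increasing $h_j(s)$ then preserves the invariant. If no index is selected, the same descent ends with $s\notin\Safe(\mu_0)$.\qed
\end{proof}

\paragraph{{\bf Bounding the balances.}}
The next lemma makes no assumption about who wins the game.

\begin{lemma}\label{lem:bounded}
At all times, every existing level $j$ satisfies $\norm{x_j}\leq B_j$.
\end{lemma}

Between two changes of its anchor, the balance travels a distance of at least $R_j$. All but $Z_j$ of this displacement comes from cycles that make progress. By Lemma~\ref{lem:round} the progress outweighs the rest, so a large anchor is followed by a smaller one. It matters here that we count mistakes per cycle. The deeper levels are not restarted when \pTwo{} concedes progress, so the error term does not grow with the amount of progress.

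\begin{proof}
We use downward induction on $j$. The case $j=k+1$ is Lemma~\ref{lem:invariants}(b). Let $j\leq k$, and write $R=R_j$ and $Z=Z_j$. Follow level $j$ from its creation, when its anchor is $0$, until it is discarded. We claim that whenever step~4 replaces its anchor $a$ by $a'$,
\begin{equation}\label{eq:claim}
\norm{a}\geq4\Gamma R\quad\Longrightarrow\quad\norm{a'}\leq\norm{a}.
\end{equation}
This suffices. By Lemma~\ref{lem:invariants}(c) we always have $\norm{a'}\leq\norm{a}+2R$. So all anchors have norm at most $4\Gamma R+2R$, and $\norm{x_j}\leq4\Gamma R+4R\leq B_j$.

To prove~\eqref{eq:claim}, consider the rounds after $a$ was set, up to and including the one in which $a'$ is set. Since $a\neq0$, level $j$ is active in these rounds, with direction $\lambda_j=\Round(a)$. Cut this sequence after each round in which $h_j$ is increased. There are at most $ND$ increases, so we obtain at most $ND+1$ pieces, which we call \emph{stages}. Within a stage, steps~1 and~2 always see the same $\lambda_1,h_1,\dots,\lambda_j,h_j$. Level $j+1$ is created just before the stage, and is not discarded before step~3 of its last round.

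The vector $a'-a$ is the sum of the weights $c$ of the cycles erased in these stages that are orthogonal to $\lambda_1,\dots,\lambda_{j-1}$. We split these cycles according to the sign of $\lambda_j\cdot c$.

\smallskip\emph{Cycles with $\lambda_j\cdot c=0$.} Those erased in one stage add up to the value of $x_{j+1}$ after step~2 of the last round of the stage. By the induction hypothesis, this value has norm at most $B_{j+1}$.

\smallskip\emph{Cycles with $\lambda_j\cdot c>0$.} Fix a stage and use its potentials. Around such a cycle, the vectors $(\delta_1(e),\dots,\delta_j(e))$ add up to $(0,\dots,0,-\lambda_j\cdot c)$, which is lexicographically negative. So the cycle contains a $\mu_j$-bad edge. That edge was either on $P$ when the stage began, or was played during the stage. There are at most $N-1$ edges of the first kind. Playing a $\mu_j$-bad edge triggers step~3 with $i\leq j$, which ends the stage, so there is at most one edge of the second kind. Each occurrence of an edge in the play is erased at most once. Hence at most $N$ such cycles are erased in the stage, and their sum has norm at most $NM$.

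\smallskip
It follows that $a'-a=y+z$, where $\norm{z}\leq(ND+1)(B_{j+1}+NM)=Z$, and $y$ is the sum of the weights of some number $p$ of simple cycles with $\lambda_j\cdot c<0$. Since $\norm{a'-a}\geq R$, we have $pM\geq\norm{y}\geq R-Z\geq R/2$. Lemma~\ref{lem:round} now yields
\[
a\cdot y\;\leq\;-\frac{p\,\norm{a}}{2kQ}\;\leq\;-\frac{R\,\norm{a}}{4kMQ}\;=\;-2Z\norm{a}.
\]
As $a\cdot z\leq Z\norm{a}$, we get $a\cdot(a'-a)\leq-Z\norm{a}$. Together with $\norm{a'-a}\leq2R$, this gives
\[
\norm{a'}^2\;\leq\;\norm{a}^2-2Z\norm{a}+4R^2 .
\]
The right-hand side is at most $\norm{a}^2$ as soon as $\norm{a}\geq2R^2/Z=4\Gamma R$, which proves~\eqref{eq:claim}.\qed
\end{proof}

We collect these facts in Theorem~\ref{thm:bounding}.

\begin{theorem}[Online bounding]\label{thm:bounding}
Run \algo{} from any state of any bounding game with parameters $N$, $k$ and $L$, against any behavior of \pTwo. (1)~Every prefix played has weight of norm at most $B_1+M$, and $\log(B_1+M)=O(k^3+k^2\log(NL))$. (2)~An alarm is raised only at a losing state. (3)~The number of bits stored is polynomial in $N$, $k$ and $\log L$. A round takes time polynomial in these quantities and in the out-degree of the current state, and it reads only the edges that leave this state.
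\end{theorem}

\begin{proof}
The weight of the prefix played so far is $x_1+w(P)$, so the bound in~(1) follows from Lemma~\ref{lem:bounded}. By~\eqref{eq:constants}, $B_j=F\cdot(B_{j+1}+NM)$ with $F=16\Gamma^2(ND+1)$. Hence $B_1\leq2NMF^k$, and $\log F=O(k^2+k\log M)$. Assertion~(2) is Lemma~\ref{lem:alarm}. For~(3), we store $P$ with the weights of its edges, and at most $k+1$ levels. A level consists of $O(N+k)$ integers of absolute value at most $B_1$. Norms are compared through their squares, and a round makes at most one call to $\Round$.\qed
\end{proof}

\section{Synthesis of polynomial-size controllers}\label{sec:synthesis}

We now reduce multi energy Streett games to bounding games, in two steps. Both reductions are local, so they can be carried out during the play.

\paragraph{{\bf From energy games to bounding games.}}
As in~\cite{JLS15}, we allow \pOne{} to throw energy away. We limit her to $k$ such decisions per move, so that the time between two real moves stays polynomial.

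Given a multi energy game $G$, let $\widehat G$ be the bounding game with states $(s,i)$ for $s\in S$ and $0\leq i\leq k$. The state $(s,0)$ has the same owner as $s$. Each edge $e$ of $G$ from $s$ to $t$ gives an edge of weight $w(e)$ from $(s,0)$ to $(t,k)$. For $i\geq1$, the state $(t,i)$ belongs to \pOne{} and has two edges to $(t,i-1)$. One has weight zero. The other has weight $-W$ in coordinate $i$ and zero elsewhere.

\begin{lemma}\label{lem:waste}
If $s\in\Win(G)$, then all the states $(s,i)$ are winning in $\widehat G$.
\end{lemma}

\begin{proof}
Let $X\subseteq S\times\N^k$ be the set of pairs $(t,v)$ such that \pOne{} wins $G$ from $t$ with credit $v$. It is upward closed in $v$. By Dickson's lemma it has finitely many minimal elements; let $C$ bound their entries. Then lowering a coordinate of $v$ to a value that is at least $C$ preserves membership in $X$.

In $\widehat G$, \pOne{} keeps track of the vector $v$ equal to $(C,\dots,C)$ plus the weight of the path so far. She maintains $(t,v)\in X$, where $t$ is the first component of the current state. This holds at the start. At a state $(t,0)$ of her own some edge preserves it, and she plays such an edge. At a state $(t,0)$ of \pTwo{} every edge preserves it. At $(t,i)$ with $i\geq1$, she takes the non-zero edge exactly when $v(i)\geq C+W$. Then $v(i)<C+W$ before each edge that comes from $G$, and $0\leq v(i)<C+2W$ at all times. So the weights of all prefixes are bounded.\qed
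\end{proof}

\paragraph{{\bf From Streett conditions to energy.}}
We use the reduction of~\cite[Lemma~4]{CRR14}, stated there for parity, and give a direct proof for Streett pairs. Let $G$ be a multi energy Streett game and put $\ell=(k+1)\,n^2(knW)^k$. The multi energy game $G^+$ has the same graph and $k+r$ dimensions. On an edge that enters $t$, the first $k$ coordinates are unchanged. Coordinate $k+i$ is $\ell$ if $t\in\Ack_i$, is $-1$ if $t\in\Req_i\setminus\Ack_i$, and is $0$ otherwise. A play that satisfies the energy condition of $G^+$, for some credit, clearly satisfies the Streett condition.

Call a non-empty closed walk of $G$ \emph{admissible} if its weight is non-negative and its set of states satisfies the pairs.

\begin{lemma}\label{lem:streett}
For every state $s$, the following are equivalent:
(a)~$s\in\Win(G)$;
(b)~for every memoryless strategy $\tau$ of \pTwo, an admissible closed walk of $G_\tau$ is reachable from $s$ in $G_\tau$;
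(c)~$s\in\Win(G^+)$.
\end{lemma}

\begin{proof}
The implication from (c) to (a) was just noted. Assume~(a), and play a winning strategy against $\tau$. Let $I$ be the set of states visited infinitely often. Choose infinitely many positions of the play, all at the same state, such that the states visited between consecutive ones are exactly those of $I$. The energy vectors at these positions lie in $\N^k$. By Dickson's lemma one of them is at most a later one, and the walk between the two is admissible. This proves~(b).

Assume~(b), fix $\tau$, and take a reachable admissible closed walk of $G_\tau$, with set of states $I$. We first shorten it to length at most $\ell$. Decompose it into simple cycles. Their union is connected, so we can greedily select at most $n$ of them whose union is connected and covers $I$. Let $u$ be the total weight of the selected cycles, so that $\norm{u}_\infty\leq n^2W$. Consider the system
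\[
u+\sum_{\gamma}z_\gamma\,w(\gamma)-y=0,\qquad z_\gamma\geq0,\quad y\geq0,
\]
where $\gamma$ ranges over the cycles of the decomposition and $y$ is a vector of $k$ variables. The multiplicities of the remaining cycles give a solution. Take a basic feasible solution, and let $\Delta$ be the absolute value of the determinant of its basis. The entries of the basis have absolute value at most $nW$, so $1\leq\Delta\leq(knW)^k$. At most $k$ of the $z_\gamma$ are non-zero, and by Cramer's rule each $\Delta z_\gamma$ is an integer not larger than $n(knW)^k$.

Take $\Delta$ copies of each selected cycle and $\Delta z_\gamma$ further copies of each $\gamma$. The resulting multigraph is connected and balanced, so it is traversed by a closed walk. This walk has set of states $I$, weight $\Delta y\geq0$, and length at most $\ell$.

In $G^+$, its weight in coordinate $k+i$ is at least $\ell-(\ell-1)$ if $I$ meets $\Ack_i$. Otherwise $I$ avoids $\Req_i$, and this weight is zero. So \pOne{} wins $G^+_\tau$ from $s$ by reaching the walk and repeating it. Since $\tau$ was arbitrary, Proposition~\ref{prop:memoryless} gives~(c).\qed
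\end{proof}

\paragraph{{\bf A universal controller.}}
We combine the two reductions with the algorithm of Section~\ref{sec:bounding}.

\begin{theorem}[Universal controller]\label{thm:universal}
There is a deterministic algorithm that, given $n$, $k$, $r$ and $W$, plays for \pOne{} in every multi energy Streett game $G$ with these parameters, from any state, with the following guarantees.
\begin{enumerate}
\item[(1)] Every prefix played satisfies the energy condition for the credit $(B,\dots,B)$, where $B$ is computable in polynomial time and $\log B=O\big((k+r)^3\log(2knW)\big)$. If $r=0$, then $\log B=O(k^3+k^2\log(nW))$.
\item[(2)] Either the play goes on forever and satisfies the Streett condition, or the algorithm stops and reports a visited state that is not in $\Win(G)$.
\item[(3)] The number of bits stored is polynomial in $n$, $k$, $r$ and $\log W$. A move takes time polynomial in these quantities and in the out-degree of the current state. The algorithm reads only the edges that leave the current state, with their weights and the sets $\Req_i$, $\Ack_i$ that contain their targets.
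\end{enumerate}
\end{theorem}

\begin{proof}
Let $G'=G$ if $r=0$, and $G'=G^+$ otherwise. This is a multi energy game of dimension $K=k+r$, with weights bounded by $W'=W$ or $W'=\ell$ respectively. We have $\Win(G')=\Win(G)$ by Lemma~\ref{lem:streett}. Run \algo{} on $\widehat{G'}$, with $N=(K+1)n$ and $L=KW'$. Each move of $G$ corresponds to one round at a state $(s,0)$, followed by $K$ rounds that are simulated internally. Let $B$ be the bound of Theorem~\ref{thm:bounding}(1). Then $\log B=O(K^3+K^2\log(nW'))$, and $\log\ell=O(k\log(2knW))$ gives the stated estimates.

The internal edges have non-positive weights. So in every coordinate, the weight of a prefix in $G'$ is at least that of the corresponding prefix in $\widehat{G'}$, which is at least $-B$. This proves~(1), and shows that an infinite play satisfies the Streett condition. If an alarm is raised at $(t,i)$, we report $t$. This state has been visited, and $t\notin\Win(G')$ by Theorem~\ref{thm:bounding}(2) and Lemma~\ref{lem:waste}. This proves~(2). Assertion~(3) follows from Theorem~\ref{thm:bounding}(3).\qed
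\end{proof}

\paragraph{{\bf Application to synthesis.}}
Call a game with initial state $\sinit$ \emph{resettable} if \pOne{} can force a visit to $\sinit$ from every state. This covers, for instance, systems that work in rounds and return to an idle state after each one, and systems that can be reinitialized at a finite cost.

\begin{theorem}[Polynomial-size controllers]\label{thm:synthesis}
The following hold for games with binary weights, any dimension, and any number of Streett pairs or priorities.
\begin{enumerate}
\item[(1)] Given a multi energy Streett game $G$ and the set $\Win(G)$, one can compute in polynomial time a credit $v_0$ and a controller that wins from every state of $\Win(G)$ with credit $v_0$. In particular, this controller has polynomial size. It can be computed from $G$ alone in polynomial time with $n$ non-adaptive queries to an NP oracle.
\item[(2)] For resettable games, the synthesis problem is solvable in polynomial time.
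\item[(3)] If a finite-memory strategy ensures mean-payoff at least $\nu$ together with a Streett condition from $s$, then so does a controller of polynomial size. If an arbitrary strategy does, then for every rational $\varepsilon>0$ the threshold $\nu-(\varepsilon,\dots,\varepsilon)$ and the Streett condition are ensured by a controller of size polynomial in the input and in the encoding length of $\varepsilon$. In both cases the controller is computable in polynomial time with an NP oracle, and without the oracle if \pOne{} can force a visit to $s$ from every state.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $U=\Win(G)$. Every state of \pOne{} in $U$ has an edge into $U$, and no edge of \pTwo{} leaves $U$. Winning strategies stay in $U$, so all states of the subgame induced by $U$ are winning in that subgame. Run the algorithm of Theorem~\ref{thm:universal} on the subgame. It has no losing state to report, so it wins every play with credit $(B,\dots,B)$. Its memory fits in a register of polynomial length, and its choice of edge and its update take polynomial time. The standard simulation of a time-bounded machine by circuits yields the controller in polynomial time. Finally, $U=\Win(G^+)$, the game $G^+$ has polynomial size, and membership in its winning region is in coNP by Proposition~\ref{prop:memoryless}.

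(2) If $\sinit$ is winning in a resettable game, then every state is, since $\sinit$ can be reached within $n$ moves at a finite cost. So we apply the construction of~(1) with $U=S$.

(3) For $\nu\in\Rat^k$ with common denominator $q$, let $G[\nu]$ be the multi energy Streett game with weights $q\,(w-\nu)$. A strategy that wins $G[\nu]$ ensures mean-payoff at least $\nu$ and the Streett condition in the original game. Suppose that a finite-memory strategy ensures these two conditions from $s$. Against a memoryless strategy of \pTwo{} it produces an ultimately periodic play, whose period is admissible in $G[\nu]$. By Lemma~\ref{lem:streett}, $s\in\Win(G[\nu])$.

Now suppose that an arbitrary strategy ensures them, and let $\nu'=\nu-(\varepsilon,\dots,\varepsilon)$. Along its play against a memoryless strategy of \pTwo, the weights of the prefixes in $G[\nu']$ tend to $+\infty$ in every coordinate. So a late and long enough closed walk of this play is admissible, and $s\in\Win(G[\nu'])$. In both cases we conclude by~(1) or~(2).\qed
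\end{proof}

\begin{remark}
The oracle can also be avoided in any game in which the play may be aborted and started again at a winning state $\sinit$ with a fresh credit. When a state is reported, delete it together with all states from which \pTwo{} can force a visit to it, and start again. Only losing states are deleted, and what remains is a subgame with the same winning region. So there are fewer than $n$ restarts, and the energy condition is never violated.
\end{remark}

\section{Limits of succinct synthesis}\label{sec:limits}

Theorem~\ref{thm:synthesis} uses the winning region, and it chooses the initial credit itself. We show that both features are needed, already without Streett pairs.

\paragraph{{\bf The winning region.}}
We recall the reduction behind the coNP-hardness in~\cite{CDHR10}. For a formula $\varphi$ in conjunctive normal form with non-empty clauses, the game $G_\varphi$ has one dimension for each literal. At $\sinit$, \pOne{} picks a clause, with weight zero. Then \pTwo{} picks a literal of this clause, and the play returns to $\sinit$. This edge has weight $+1$ in the dimension of the literal and $-1$ in the dimension of its negation.

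Player \pOne{} wins $G_\varphi$ if and only if $\varphi$ is unsatisfiable. Indeed, given a satisfying assignment, \pTwo{} always picks a true literal, and the sum of the coordinates of the false literals tends to $-\infty$. If there is none, \pOne{} maintains an assignment, picks a clause that it falsifies, and flips the variable of the literal picked by \pTwo. The two literals of each variable are then picked alternately, so all coordinates stay in $\{-1,0,1\}$. Note that $G_\varphi$ is resettable.

\begin{lemma}\label{lem:nphard}
Satisfiability can be decided in polynomial time with an oracle for the synthesis problem on multi energy games with weights in $\{-1,0,1\}$.
\end{lemma}

The first move of a controller may have to select the winning one of two games. We exploit this through Selman's argument on selective sets~\cite{Sel79}.

\begin{proof}
Given $\varphi$ and one of its variables $y$, let $\varphi_0=\varphi\wedge\neg y$ and $\varphi_1=\varphi\wedge y$. Build a game whose initial state belongs to \pOne{} and has two edges of weight zero, leading to disjoint copies of $G_{\varphi_0}$ and $G_{\varphi_1}$. Ask the oracle for a controller and evaluate its first move. Replace $\varphi$ by the formula that this move does \emph{not} select. If the output is malformed, take either formula.

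This step preserves satisfiability. That is clear if both formulas are satisfiable. If exactly one is, then the game is winning, and the controller has to select the unsatisfiable formula. After treating every variable in this way we have a complete assignment, and it satisfies the original formula whenever that formula is satisfiable.\qed
\end{proof}

\paragraph{{\bf Prescribed initial credit.}}
Deciding whether \pOne{} wins a multi energy game from a given state with a given credit is EXPSPACE-hard~\cite{BJK10,FJLS11}, and in fact 2EXPTIME-hard~\cite{CS14}, under polynomial-time reductions. Small controllers would make this problem too easy.

\begin{lemma}\label{lem:given}
There is a constant $\gamma>0$ and there are infinitely many instances $(G,\sinit,v_0)$ such that \pOne{} wins from $\sinit$ with credit $v_0$, but no controller of size at most $2^{m^\gamma}$ does, where $m$ is the length of the instance.
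\end{lemma}

\begin{proof}
We first show that the existence of a winning controller of size at most $z$ can be decided in space polynomial in $z+m$. Enumerate the controllers. The product of the game with a controller has at most $n2^z$ nodes. The controller fails if and only if, for some coordinate $i$, the product has either a path from the initial node with weight less than $-v_0(i)$, or a reachable cycle with negative weight. Moreover, this path or cycle can be taken of length at most $n2^z$. Such a witness can be guessed edge by edge in polynomial space, and Savitch's theorem applies.

By the space hierarchy theorem, some language in EXPSPACE cannot be decided in space $2^t$ on inputs of length $t$. Reduce it to the problem with given credit, producing instances of length $m\leq t^c$ for large $t$, and let $\gamma=1/(2c)$. If all but finitely many positive instances had a winning controller of size at most $2^{m^\gamma}$, we could decide the language in space $2^{O(\sqrt t)}$. This is a contradiction.\qed
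\end{proof}

Theorem~\ref{thm:limits} gathers the results of this section.

\begin{theorem}[Limits of succinct synthesis]\label{thm:limits}
(1)~The synthesis problem is polynomial-time Turing equivalent to satisfiability. (2)~On resettable games, where synthesis takes polynomial time, deciding the winner is coNP-complete. (3)~For a prescribed initial credit, controllers of polynomial size do not suffice. Controllers of size $2^{m^{O(1)}}$ do not suffice either, unless $\mathrm{EXPSPACE}=\mathrm{2EXPTIME}$.
\end{theorem}

\begin{proof}
Assertion~(1) follows from Theorem~\ref{thm:synthesis}(1) and Lemma~\ref{lem:nphard}. In~(2), hardness is given by the games $G_\varphi$, and membership by Lemma~\ref{lem:streett} and Proposition~\ref{prop:memoryless}. The first part of~(3) is Lemma~\ref{lem:given}. If size $2^{m^{O(1)}}$ sufficed, the procedure in the proof of that lemma would place a 2EXPTIME-hard problem in EXPSPACE.\qed
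\end{proof}

\section{Conclusion}

Multi-dimensional energy and finite-memory mean-payoff games, with parity or Streett conditions, are won by controllers of polynomial size whenever they can be won at all (Theorem~\ref{thm:synthesis}). These controllers are all instances of one algorithm, which learns during the play what it needs to know about the game (Theorem~\ref{thm:universal}). The exponential cost of synthesis established in~\cite{CRR14} is therefore the cost of listing the states of a Moore machine. Once strategies are written as circuits, the only hard part of synthesis is to find the winning region, and this part cannot be avoided in general (Theorem~\ref{thm:limits}).

Our thresholds are set for the worst case, so the credit requested can be far above the least sufficient one, and we have not evaluated the algorithm in practice. It would be useful to adapt the thresholds to the instance, and to know whether the approach extends to stochastic games.

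\end{document}
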